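\documentclass[11pt, twoside, letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cohs}{\mathit{Coh}}
\DeclareMathOperator{\Hom}{Hom}
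\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Reflexive Seshadri graduations and restriction to curves]{Moduli of sheaves with reflexive Seshadri graduations via restriction to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Pavel and Toma: on a smooth projective variety in characteristic zero, the slope-semistable sheaves of a fixed class whose Seshadri graduation is reflexive, respectively locally free, form open substacks with good moduli spaces, the second of which is quasi-projective. Openness, existence and quasi-projectivity all come from applying Zariski's Main Theorem to the restriction to a curve. The proof also shows that the first moduli space is a scheme.
\end{abstract}
\maketitle

\section{Introduction}

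Semistable vector bundles of fixed rank and degree on a smooth projective curve have a projective moduli space, whose points are the polystable bundles \cite{Ses}. In higher dimensions the same holds for the semistability of Gieseker and Maruyama \cite{Gie,Mar78}. For slope-semistability the situation is less satisfactory. Le Potier \cite{LP} and Li \cite{Li} on surfaces, see also \cite[Chapter 8]{HL}, and Greb and Toma \cite{GT} in general, obtained projective parameter spaces by restricting sheaves to curves of large degree, but these need not corepresent the moduli functor.

In their analytic construction of a moduli space of slope-polystable vector bundles, Buchdahl and Schumacher \cite{BS} were led to the semistable bundles whose Seshadri graduation is locally free. Pavel and Toma \cite{PT} named this property $(SLF)$, introduced its reflexive counterpart $(SR)$, see Definition \ref{def:SR}, and showed that both give well-behaved algebraic moduli problems. The purpose of this note is to give a simpler proof of their main result \cite[Theorem 1.1]{PT}, in a slightly stronger form:

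\begin{thm}[Corollary \ref{cor:open}, Theorem \ref{thm:SR}, Theorem \ref{thm:SLF}]\label{thm:main}
Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic zero, $H$ an ample class on $X$, and $\gamma\in K_{num}(X)$. The sheaves of class $\gamma$ with property $(SR)$, respectively $(SLF)$, form open substacks $\Cohs^{(SR)}_{X,\gamma}$ and $\Cohs^{(SLF)}_{X,\gamma}$ of the stack $\Cohs_X$ of coherent sheaves. Both have good moduli spaces in the sense of \cite{Alp}. The space $M^{(SR)}_{X,\gamma}$ is a separated scheme of finite type over $k$, and $M^{(SLF)}_{X,\gamma}$ is a quasi-projective open subscheme of it.
\end{thm}

The small gain is that $M^{(SR)}_{X,\gamma}$, obtained in \cite{PT} as an algebraic space, is a scheme.

The main tool is Zariski's Main Theorem. For a suitable curve $C\subset X$, the functor $E\mapsto E|_C$ is fully faithful on the sheaves concerned, provided they are locally free along $C$. Those with semistable restriction therefore form an open part of a stack which is finite over the stack of semistable bundles on $C$, and which inherits from it a good moduli space. We remove from this moduli space the image of the boundary. What lies over the rest is automatically open and has a quasi-projective good moduli space. By the Hilbert--Mumford theorem it consists exactly of the sheaves with property $(SR)$ whose graduation is locally free along $C$.

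For comparison, the proof in \cite{PT} has three separate parts. Openness is derived from Langton's iteration \cite{Langton} and a properness statement for relative Quot schemes. Existence is derived from the theorem of Alper, Halpern-Leistner and Heinloth \cite{AHLH}, after verifying $\Theta$-reductivity and, by chains of elementary transformations, $S$-completeness. Quasi-projectivity is then derived from Langer's restriction theorem, the moduli space of bundles on a curve and Zariski's Main Theorem. We keep the tools of the third part, but apply them to the stack instead of its moduli space. This makes the first two parts unnecessary. We use no valuative criterion, no existence theorem for moduli spaces of general stacks, no determinant line bundle, and no result of \cite{PT}.

Besides \cite[Section 5]{PT} and the works on restriction to curves quoted above, two sources should be credited. Proposition \ref{prop:ff} is a variant, for families of reflexive sheaves, of a familiar consequence of the Enriques--Severi--Zariski lemma. The use of the equivariant Main Theorem in Lemma \ref{lem:GIT} follows Luna \cite{Luna}, cf.\ \cite[Section 6]{Alp}. Our contribution is the observation that the open set produced by this device is described by property $(SR)$, see Proposition \ref{prop:key}.

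\section{Properties of the restriction to a curve}

Let $k$, $X$, $H$, $\gamma$ be as in Theorem \ref{thm:main}, with $\gamma$ of positive rank, and put $n=\dim X$. We assume $n\ge2$, the case of curves being the classical Theorem \ref{thm:curves} below. Passing to a multiple, we take $H$ to be the class of a very ample line bundle $\cO_X(1)$. Stable and semistable sheaves are torsion-free, and these terms always refer to the slope $\mu(E)=c_1(E)H^{n-1}/\rk E$. A \emph{polystable} sheaf is a direct sum of stable sheaves of equal slope.

\begin{defn}[\cite{PT}]\label{def:SR}
A \emph{Seshadri filtration} of a semistable sheaf $E$ is a finite filtration whose factors are stable of slope $\mu(E)$. The direct sum of the factors is a \emph{Seshadri graduation}. The sheaf $E$ has \emph{property $(SR)$}, resp.\ \emph{$(SLF)$}, if one of its Seshadri graduations is reflexive, resp.\ locally free.
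\end{defn}

The double dual of a Seshadri graduation does not depend on the filtration \cite[Section 1.6]{HL}. So a sheaf $E$ with property $(SR)$ has, up to isomorphism, just one reflexive Seshadri graduation, which we denote by $\gr(E)$.

By a point of a $k$-scheme or stack we mean a point with values in any algebraically closed field $K\supset k$. All our constructions are made over $k$ and commute with extension to $K$, so we omit $K$ from the notation.

Let $\cR\subset\Cohs_X$ be the stack of semistable reflexive sheaves of class $\gamma$. It is an open substack of finite type over $k$, because reflexivity and semistability are open in flat families \cite[12.2.1]{EGA}, \cite{Mar76}, and the semistable sheaves of class $\gamma$ are bounded \cite[Theorem 3.3.7]{HL}.

We call an exact sequence $P_1\to P_0\to E\to0$ an \emph{$m$-presentation} of $E$ if $P_0$ and $P_1$ are finite direct sums of line bundles $\cO(-j)$ with $j\le m$. For a sheaf of rank $r$ we write $\Delta=2rc_2-(r-1)c_1^2$. There are integers $m,\delta\ge0$ such that:
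\begin{enumerate}
\item[(a)] every family in $\cR$ has an $m$-presentation, locally on its base;
\item[(b)] the dual of every sheaf in $\cR$ has an $m$-presentation;
\item[(c)] $\Delta(F)H^{n-2}\le\delta$ for every direct summand $F$ of a sheaf in $\cR$.
\end{enumerate}
For (a), apply the relative form of Serre's theorems to the universal sheaf on $\cR\times X$, and then to the kernel of its evaluation map. For (b) and (c), recall that the kernels of morphisms between members of bounded sets of sheaves form a bounded set \cite[Proposition 1.2]{Gro}. The duals in (b) are kernels of maps $P_0^\vee\to P_1^\vee$, and the summands in (c) are kernels of endomorphisms.

Using Serre duality and Serre vanishing, we fix successively positive integers $a_1,\dots,a_{n-1}$ such that for each $i$
\begin{gather}
H^q(X,\cO_X(j))=0\quad\text{for all } q<n \text{ and } j\le 2m-a_i,\label{eq:A}\\
a_i>a_1\cdots a_{i-1}\,\delta.\label{eq:B}
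\end{gather}

\begin{defn}
An \emph{admissible curve} is an intersection $C=D_1\cap\dots\cap D_{n-1}$ of divisors $D_i\in|\cO_X(a_i)|$, defined over $k$, such that each $X_i=D_1\cap\dots\cap D_i$ is smooth of dimension $n-i$.
\end{defn}

\begin{rmk}\label{rmk:avoid}
By Bertini's theorem the admissible curves are parametrized by the $k$-points of a dense open subset of $\prod_i|\cO_X(a_i)|$. These points remain dense after any field extension. Hence a general admissible curve misses any given closed subset of codimension at least two. In particular, finitely many given torsion-free sheaves are \emph{locally free along} a general admissible curve, that is, locally free in a neighbourhood of it.
\end{rmk}

We will use the following restriction theorem.

\begin{thm}[see Theorem 5.2 in \cite{Langer}]\label{thm:Langer}
Let $Y$ be a smooth projective variety of dimension $d\ge2$ in characteristic zero, $H$ a very ample divisor, and $F$ a stable sheaf of rank $r\ge2$ on $Y$. Let $D\in|aH|$ be a smooth divisor such that $F|_D$ is torsion-free. If
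\[
a>\frac{r-1}{r}\,\Delta(F)H^{d-2}+\frac{1}{r(r-1)H^d},
\]
then $F|_D$ is stable.
\end{thm}

For the rest of this section $C$ is an admissible curve.

\begin{lem}\label{lem:stable}
Let $F\neq0$ be a direct summand of a sheaf in $\cR$, and suppose that $F$ is locally free along $C$. Then $F$ is stable if and only if $F|_C$ is stable.
\end{lem}
\begin{proof}
We may assume $\rk F\ge2$. Suppose that $F$ is stable, and put $F_0=F$ and $F_i=(F_{i-1}|_{X_i})^{\vee\vee}$. The restriction of a reflexive sheaf to a smooth divisor is torsion-free, and passing to the double dual does not increase the degree of $\Delta$. Thus (c) gives $\Delta(F_i)H^{n-i-2}\le a_1\cdots a_i\,\delta$ for $i\le n-2$. By \eqref{eq:B}, Theorem \ref{thm:Langer} and induction, all $F_i$ are stable. Finally $F_{n-1}=F|_C$, since the double duals change nothing near $C$.

Conversely, suppose that $F|_C$ is stable, and let $F'\subset F$ be a saturated subsheaf of intermediate rank. For a general admissible curve $C'$ the bundle $F|_{C'}$ is stable, by openness of stability \cite[Proposition 2.3.1]{HL}, and $F'$ and $F/F'$ are locally free along $C'$. Then $F'|_{C'}$ is a subbundle of $F|_{C'}$, and so $\mu(F')<\mu(F)$.
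\end{proof}

\begin{prop}\label{prop:ff}
Let $S$ be a $k$-scheme of finite type and let $\cE,\cF\in\cR(S)$. If the fibres of $\cF$ are locally free along $C$, then the restriction map
\[
\Hom(\cE,\cF)\to\Hom(\cE|_{S\times C},\cF|_{S\times C})
\]
is bijective.
\end{prop}
\begin{proof}
The terms of the Koszul resolution $0\to K_{n-1}\to\dots\to K_1\to\cI_C\to0$ are sums of line bundles $\cO_X(-b)$ with $b\ge\min_i a_i$. So \eqref{eq:A} gives
\begin{equation}\label{eq:IC}
H^0(\cI_C(j))=H^1(\cI_C(j))=0\quad\text{for } j\le 2m.
\end{equation}
Let $F$ be a fibre of $\cF$. Since $F$ is reflexive, dualizing an $m$-presentation of $F^\vee$ yields an exact sequence $0\to F\to P_0^\vee\to P_1^\vee$. The sequence
\[
0\to F\otimes\cI_C(j)\to P_0^\vee\otimes\cI_C(j)\to P_1^\vee\otimes\cI_C(j)
\]
is exact too. This is clear away from $C$, and near $C$ the map $P_1\to P_0$ has locally free cokernel, so that it and its transpose have constant rank. For $j\le m$ the last two terms have vanishing $H^0$ and $H^1$ by \eqref{eq:IC}. In particular the image of the last arrow has no sections, and we get
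\[
H^0(F\otimes\cI_C(j))=H^1(F\otimes\cI_C(j))=0\quad\text{for } j\le m.
\]

The assertion is local on $S$, so we may assume that $S$ is affine and that $\cE$ has an $m$-presentation. The flat family $\cF$ is locally free along $S\times C$. Hence $\cF\otimes\cI_C$ is $S$-flat and is the kernel of $\cF\to\cF|_{S\times C}$. By cohomology and base change, $H^0$ and $H^1$ of $\cF\otimes\cI_C(j)$ vanish for $j\le m$. Therefore
\[
\Hom(P,\cF)\to\Hom(P,\cF|_{S\times C})
\]
is bijective for $P=\cO_{S\times X}(-j)$, $j\le m$. By left exactness of $\Hom$ it is bijective for $P=\cE$.
\end{proof}

\begin{cor}\label{cor:poly}
A sheaf $F$ in $\cR$ which is locally free along $C$ is polystable if and only if $F|_C$ is polystable.
\end{cor}
\begin{proof}
We have $\End(F)\cong\End(F|_C)$ as rings, so the direct sum decompositions of $F$ and of $F|_C$ correspond to each other. Restriction multiplies all slopes by $a_1\cdots a_{n-1}$, and Lemma \ref{lem:stable} applies to each summand.
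\end{proof}

\section{Openness of the property (SR)}

We first recall some classical invariant theory \cite[Chapter 1, \S2]{GIT}. Let a reductive group $G$ act on a $k$-scheme $Y$ of finite type. A \emph{good quotient} is an affine invariant morphism $\pi:Y\to M$ with $\cO_M=(\pi_*\cO_Y)^G$. Then $M$ is of finite type, $\pi$ is surjective, and $\pi$ maps disjoint closed invariant subsets to disjoint closed subsets. Each fibre contains a unique closed orbit, which lies in the closure of every orbit of that fibre. As the characteristic is zero, $[Y/G]\to M$ is a good moduli space \cite[Section 13]{Alp}.

\begin{thm}[\cite{Ses}, see Section 4.3 in \cite{HL}]\label{thm:curves}
The stack of semistable bundles of given rank and degree on a smooth projective curve has the form $[Q/G]$, where $G$ is a general linear group and $Q$ is a quasi-projective scheme with a projective good quotient. The closed orbits in $Q$ are those of the polystable bundles.
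\end{thm}

\begin{thm}[Hilbert--Mumford, see Theorem 1.4 in \cite{Kempf}]\label{thm:HM}
Let a reductive group $G$ act on an affine scheme of finite type over an algebraically closed field, and let $O$ be a closed orbit in the closure of the orbit of a point $y$. Then there is a one-parameter subgroup $\lambda:\Gm\to G$ such that $\lim_{t\to0}\lambda(t)y$ exists and lies in $O$.
\end{thm}

\begin{rmk}[Rees construction]\label{rmk:Rees}
A $\Gm$-equivariant coherent sheaf on $\A^1\times X$, flat over $\A^1$, is a graded $\cO_X[t]$-module $\bigoplus_{j\in\Z}E_j$ of finite type on which $t$ acts injectively. It is thus the same thing as a finite filtration $\dots\subset E_{j-1}\subset E_j\subset\cdots$ of its fibre $E$ at $1$. The fibre at $0$ is $\bigoplus_jE_j/E_{j-1}$, and all other fibres are isomorphic to $E$.
\end{rmk}

\begin{lem}\label{lem:GIT}
Let $G$ be reductive and let $f:W\to Q$ be a separated, quasi-finite, equivariant morphism of $G$-schemes of finite type over $k$. Suppose that $Q$ has a projective good quotient $N$. Then there is an invariant open subscheme $W^\circ\subset W$ such that
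\begin{enumerate}
\item $W^\circ$ has a quasi-projective good quotient;
\item the closed orbits of $W^\circ$ are exactly the orbits of $W$ whose image in $Q$ is closed.
\end{enumerate}
\end{lem}
\begin{proof}
By Zariski's Main Theorem, a representable, separated, quasi-finite morphism of noetherian algebraic stacks is an open immersion followed by a finite morphism \cite[Th\'eor\`eme 16.5]{LMB}. Applied to $[W/G]\to[Q/G]$, it factors $f$ equivariantly into an open immersion $W\subset\overline W$ and a finite morphism $\bar f:\overline W\to Q$.

An orbit $O\subset\overline W$ is closed if and only if $\bar f(O)$ is closed. Indeed, $\bar f$ is a closed map. Conversely, the preimage of a closed orbit is closed and is a finite union of orbits of the same dimension, each of which is therefore closed.

The composition $g:\overline W\to N$ is affine and invariant, so
\[
\pi:\overline W\to\overline M:=\Spec_N\,(g_*\cO_{\overline W})^G
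\]
is a good quotient. The scheme $\overline M$ is affine and of finite type over $N$, hence quasi-projective. Put
\[
M=\overline M\setminus\pi(\overline W\setminus W),\qquad W^\circ=\pi^{-1}(M)\subset W.
\]
Then $M$ is open in $\overline M$ and $W^\circ\to M$ is a good quotient, which proves (1). Since $W^\circ$ is a union of fibres of $\pi$, its closed orbits are closed in $\overline W$. Conversely, an orbit of $W$ which is closed in $\overline W$ is separated from $\overline W\setminus W$ by $\pi$, so it lies in $W^\circ$. This proves (2).
\end{proof}

\begin{prop}\label{prop:key}
Let $C$ be an admissible curve. The sheaves $E$ of class $\gamma$ with property $(SR)$ for which $\gr(E)$ is locally free along $C$ are the points of an open substack $\cV_C\subset\Cohs_X$. It has a good moduli space $\phi_C:\cV_C\to M_C$ with $M_C$ a quasi-projective scheme, and $\phi_C(E)=\phi_C(E')$ if and only if $\gr(E)\cong\gr(E')$.
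\end{prop}
\begin{proof}
Let $\cU_C\subset\cR$ be the open substack of sheaves that are locally free along $C$ and have semistable restriction to $C$. The rank and degree of the restriction are determined by $\gamma$. Let $\cB=[Q/G]$ be the corresponding stack of Theorem \ref{thm:curves}. By Proposition \ref{prop:ff} the restriction morphism $\cU_C\to\cB$ is fully faithful. So $W:=\cU_C\times_\cB Q\to Q$ is a monomorphism of finite type. In particular it is separated and quasi-finite, and $W$ is a scheme \cite[Tags 04ZZ, 0418]{Stacks}. Moreover $\cU_C=[W/G]$.

Take $W^\circ\subset W$ as in Lemma \ref{lem:GIT}, with good quotient $M_C$, and define $\cV_C=[W^\circ/G]$. This is an open substack of $\Cohs_X$ with quasi-projective good moduli space $M_C$. Lemma \ref{lem:GIT}(2), Theorem \ref{thm:curves} and Corollary \ref{cor:poly} show the following.
\begin{itemize}
\item[$(*)$] The closed orbits of $W^\circ$ correspond bijectively to the isomorphism classes of polystable sheaves in $\cR$ that are locally free along $C$.
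\end{itemize}
It remains to identify the points of $\cV_C$ and the fibres of $\phi_C$.

Let $E$ be a sheaf of class $\gamma$ with property $(SR)$ such that $\gr(E)$ is locally free along $C$. By $(*)$, $\gr(E)$ lies in $\cV_C$. Remark \ref{rmk:Rees} provides a flat family over $\A^1$ with fibre $\gr(E)$ at $0$ and $E$ elsewhere. As $\cV_C$ is open, it contains $E$, and $\phi_C(E)=\phi_C(\gr(E))$.

Conversely, let $E$ be a point of $\cV_C$, represented by $w\in W^\circ$. We apply Theorem \ref{thm:HM} to the fibre of $W^\circ\to M_C$ through $w$, which is affine. We obtain $\lambda$ such that $t\mapsto\lambda(t)w$ extends to a $\lambda$-equivariant morphism $\A^1\to W^\circ$ sending $0$ into a closed orbit. By $(*)$, the sheaf $F$ of this orbit is polystable, reflexive and locally free along $C$. Pulling back the $G$-equivariant universal family to $\A^1\times X$ and using Remark \ref{rmk:Rees}, we get a filtration of $E$ with associated graded sheaf $F$. Each factor is a direct summand of $F$, hence, by the Krull--Schmidt theorem, a direct sum of stable sheaves of slope $\mu(E)$. The filtration can therefore be refined to a Seshadri filtration with graduation $F$. So $E$ has property $(SR)$ and $\gr(E)\cong F$.

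Finally, each fibre of $W^\circ\to M_C$ contains exactly one closed orbit. Together with $(*)$ and the equality $\phi_C(E)=\phi_C(\gr(E))$, this gives the last assertion.
\end{proof}

\begin{cor}\label{cor:open}
The substack $\Cohs^{(SR)}_{X,\gamma}$ is open in $\Cohs_X$.
\end{cor}
\begin{proof}
By Remark \ref{rmk:avoid} it is the union of the $\cV_C$.
\end{proof}

\section{Construction of the good moduli spaces}

\begin{thm}\label{thm:SR}
The stack $\Cohs^{(SR)}_{X,\gamma}$ has a good moduli space $M^{(SR)}_{X,\gamma}$, which is a separated scheme of finite type over $k$ containing each $M_C$ as an open subscheme. Two sheaves $E$, $E'$ define the same point of it if and only if $\gr(E)\cong\gr(E')$.
\end{thm}
\begin{proof}
Let $C$ and $C'$ be admissible curves. By Proposition \ref{prop:key}, whether a point $E$ of $\cV_C$ lies in $\cV_{C'}$ depends only on $\gr(E)$, that is, only on $\phi_C(E)$. As $\phi_C$ is closed and surjective, $\cV_C\cap\cV_{C'}$ is the preimage of an open subscheme $M_{C,C'}\subset M_C$. Both $M_{C,C'}$ and $M_{C',C}$ are good moduli spaces of $\cV_C\cap\cV_{C'}$. Good moduli spaces are universal for maps to algebraic spaces \cite[Theorem 6.6]{Alp}, so there are canonical isomorphisms $M_{C,C'}\cong M_{C',C}$, and these satisfy the cocycle condition. Hence the $\phi_C$ glue to a morphism $\phi$ from $\Cohs^{(SR)}_{X,\gamma}$ to a scheme $M$, with $\phi^{-1}(M_C)=\cV_C$, cf.\ \cite[Proposition 7.9]{Alp}. It is a good moduli space, this being a local condition on $M$, and its fibres are as stated.

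The stack $\Cohs^{(SR)}_{X,\gamma}$ is open in $\cR$, hence quasi-compact, so $M$ is of finite type. By Remark \ref{rmk:avoid} any two points of $M$ lie in a common $M_C$. Thus the open sets $M_C\times M_C$ cover $M\times M$. The diagonal is closed in each of them, so $M$ is separated.
\end{proof}

\begin{thm}\label{thm:SLF}
The substack $\Cohs^{(SLF)}_{X,\gamma}$ is open in $\Cohs_X$. It has a good moduli space $M^{(SLF)}_{X,\gamma}$, which is a quasi-projective open subscheme of $M^{(SR)}_{X,\gamma}$.
\end{thm}
\begin{proof}
Fix one admissible curve $C$. By Proposition \ref{prop:key}, $\cV_C$ contains every sheaf of class $\gamma$ with property $(SLF)$. Let $\cZ\subset\cV_C$ be the closed subset of sheaves that are not locally free, and let $E$ be a point of $\cV_C$. If $\gr(E)$ is locally free, then every sheaf in the fibre of $\phi_C$ through $E$ is an iterated extension of locally free sheaves, so this fibre misses $\cZ$. Otherwise the fibre meets $\cZ$, since it contains $\gr(E)$. Therefore
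\[
\Cohs^{(SLF)}_{X,\gamma}=\phi_C^{-1}\bigl(M_C\setminus\phi_C(\cZ)\bigr).
\]
As $\phi_C(\cZ)$ is closed, this substack is open, and its good moduli space is the open subscheme $M_C\setminus\phi_C(\cZ)$ of the quasi-projective scheme $M_C$.
\end{proof}

\begin{rmk}
By the proof of Lemma \ref{lem:GIT}, the restriction morphism from $M^{(SLF)}_{X,\gamma}$ to the moduli space $N$ of semistable bundles on $C$ is quasi-affine. So every ample line bundle on $N$ pulls back to an ample line bundle on $M^{(SLF)}_{X,\gamma}$. This applies in particular to the determinant line bundle, cf.\ \cite[Section 5]{PT}.
\end{rmk}

\end{document}
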